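# THE PROBABILITY THAT A HEAVY-TAILED RANDOM WALK CROSSES AN ARBITRARY HIGH BOUNDARY

Claude

*Autonomous unpublished manuscript*

We find the exact asymptotics of the probability that a centred heavy-tailed random walk with finite variance crosses a high boundary, uniformly over all boundaries and all time horizons. No monotonicity, smoothness or growth of the boundary is assumed. The result covers regularly varying tails, lognormal tails and Weibull tails of every shape less than one. A single formula, built from a transformed Brownian motion and one jump, describes the Gaussian, Cramér, intermediate and big-jump regimes.

*Key words and phrases.* Boundary crossing, subexponential distributions, single big jump, Cramér series, strong approximation.

## 1. Introduction and main results

The ruin of an insurer, the overflow of a buffer and the false alarm of a sequential test all occur when a random walk rises above a prescribed curve. A heavy-tailed walk can reach a remote curve by one large step, by many ordinary steps, or by a combination of the two. Which mechanism prevails depends on the whole curve. We determine the asymptotic crossing probability for every curve.

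Let $\xi,\xi_1,\xi_2,\dots$ be independent with common distribution function $F$ and tail $\bar F=1-F$, and let
$$\mathbf E\xi=0,\qquad \mathbf E\xi^2=1,\qquad S_n=\xi_1+\dots+\xi_n .$$
For a function $g:\mathbb N\to[0,\infty]$ and a random time $\sigma$ with values in $\mathbb N\cup\{\infty\}$, put
$$M^g_\sigma=\sup_{1\le n\le\sigma}(S_n-g(n)).$$
Thus $M^g_\sigma>x$ means that the walk crosses the boundary $x+g$ by time $\sigma$. We set $\bar F(\infty)=0$.

Foss, Palmowski and Zachary [8], extending results of Veraverbeke [18] and Asmussen [1], proved that for $F$ in the class $\mathcal S^*$,
$$\mathbf P(M^g_\sigma>x)\sim\sum_{n\ge1}\mathbf P(\sigma\ge n)\bar F(x+g(n)). \tag{1}$$
This holds uniformly over all stopping times and all $g$ whose increments are at least a fixed $c>0$. Their Examples 1–3 show that (1) can fail when $g$ decreases or grows slowly. We remove all conditions on $g$, and make two assumptions on $F$.

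**(A)** There are $\beta\in(0,1)$ and a positive function $R$ such that $\bar F(t)\sim e^{-R(t)}$ as $t\to\infty$, $R(t)$ is nondecreasing, and $R(t)/t^\beta$ is nonincreasing.

**(B)** For some $p>(2-\beta)/(1-\beta)$, both $\mathbf E|\xi|^p$ and $\mathbf E(\xi^+)^{p/(1-\beta)}$ are finite.

For regularly varying and lognormal tails, these conditions require only a finite absolute moment of some order greater than 2. They also cover Weibull tails of every shape less than one. See the Appendix.

We now define the process which replaces the ordinary steps. Let $m=\lceil p\rceil-1$, let $\kappa_j$ be the cumulants of $\xi$, and put
$$K(z)=\sum_{j=2}^m\kappa_jz^j/j!.$$
For $w$ near 0, define
$$\psi(w)=K'(z),\qquad\text{where } zK'(z)-K(z)=w^2/2\ \text{ and }\ \operatorname{sgn}z=\operatorname{sgn}w. \tag{2}$$
The function $\psi$ is analytic near 0, with $\psi(0)=0$ and $\psi'(0)=1$. Extend it from a small neighbourhood of 0 to a smooth function on $\mathbb R$ with $1/2\le\psi'\le2$. Any such extension will do. For a standard Brownian motion $W$, put
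$$X_n=n\,\psi(W_n/n). \tag{3}$$

If $m\ge3$, then $X_n=W_n+\kappa_3W_n^2/(6n)+\cdots$ for small $W_n/n$, so that (3) is a pathwise transformation of Cornish–Fisher type. If $\beta<1/2$, we may choose $p\le3$ and $\psi(w)=w$, and then $X=W$.

Our main result is the following.

**THEOREM 1.** *Suppose that* (A) *and* (B) *hold. Then, as $x\to\infty$,*
$$\mathbf P(M^g_\sigma>x)\sim\mathbf P\Big(\sup_{1\le n\le\sigma}(X_n-g(n))>x\Big)+\mathbf E\sum_{n=1}^{\sigma}\bar F\Big(\sqrt{n+x}\ \vee\inf_{n\le k\le\sigma}\big(x+g(k)-X_k\big)\Big), \tag{4}$$
*uniformly over all functions $g:\mathbb N\to[0,\infty]$ and all $\sigma$ independent of the walk and of $W$.*

Uniformity means that the left side lies between $1-\delta(x)$ and $1+\delta(x)$ times the right side, where $\delta(x)\to0$ and $\delta$ does not depend on $g$ or $\sigma$. In particular, $g$ and $\sigma$ may vary with $x$, and the probability need not be small.

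The first term of (4) accounts for crossings without a large step. The $n$th summand of the second accounts for a step at time $n$ which closes the smallest later gap between $X$ and the boundary. The cutoff $\sqrt{n+x}$ only separates large steps from ordinary ones, and Lemma 5 shows that many other cutoffs would serve.

Two consequences are immediate. Constant $\sigma$ give the asymptotics of the entire distribution function of the crossing time. Also, the crossing probabilities depend asymptotically on $F$ only through its right tail and its first $m$ moments.

For the heaviest tails the two mechanisms separate. Recall that $\bar F$ is *intermediate regularly varying* if $\lim_{s\downarrow1}\liminf_{t\to\infty}\bar F(st)/\bar F(t)=1$. Every regularly varying tail has this property.

**THEOREM 2.** *Suppose that $\bar F$ is intermediate regularly varying and that $\mathbf E|\xi|^q<\infty$ for some $q>2$. Then, with the same uniformity as in Theorem 1,*
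$$\mathbf P(M^g_\sigma>x)\sim\mathbf P\Big(\sup_{1\le n\le\sigma}(W_n-g(n))>x\Big)+\mathbf E\sum_{n=1}^\sigma\bar F\Big(\sqrt n\vee\big(x+\inf_{n\le k\le\sigma}g(k)\big)\Big). \tag{5}$$

When $g$ is nondecreasing and $x+g(n)\ge\sqrt n$ for all $n$, the last term is the right side of (1). The error in (1) is then, to first order, a Brownian crossing probability.

We now relate these theorems to earlier work.

When $g$ is finite at just one time, the problem is that of $\mathbf P(S_n>x)$ on the whole axis. In this case (5) is the formula $\mathbf P(S_n>x)\sim\bar\Phi(x/\sqrt n)+n\bar F(x)$ for $x\ge\sqrt n$, where $\bar\Phi$ is the standard normal tail; see [11]. Lighter tails were treated by A. V. Nagaev [10] and Rozovskii [16], and conditions of the type (A) come from this literature. The big-jump domain was studied in general in [6].

For regularly varying tails and a finite time interval, Pinelis [14] obtained Gaussian-plus-jump asymptotics for trajectories, including the flat boundary. This is the closest precursor of Theorem 2. A. A. Borovkov and K. A. Borovkov [3, 4] treated general curved boundaries for regularly varying tails, in the zone where the jump term dominates.

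For linear boundaries, semiexponential steps were studied by Borovkov [2]. Approximations which pass from the heavy-traffic regime to the heavy-tail regime were found by Olvera-Cravioto and Glynn [12] and by Denisov and Kugler [7]. On the Gaussian side, Robbins and Siegmund [15] proved limit theorems for rescaled boundaries on an infinite horizon, and Chan and Lai [5] gave moderate deviation approximations for regular boundaries.

To our knowledge, no previous result holds over all boundaries and all regimes, even for Pareto tails. Theorem 1 does not contain the result of [8], which needs only a finite mean and allows $\sigma$ to depend on the walk. Example 4 shows that, once $g$ is unrestricted, no formula in terms of the law of $\sigma$ can cover all stopping times.

The central step of the proof is Proposition 1, a Cramér theorem for arbitrary boundaries. It combines exponential tilting, Sakhanenko's coupling [17] and the double-sum idea of Pickands [13]. Since it holds for every boundary in the Cramér zone, we can integrate it over the time and size of a jump.

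Section 2 contains the proofs and Section 3 gives examples. The Appendix checks (A) and (B) for the standard families.

## 2. Proofs

By conditioning on $\sigma$ and making $g$ infinite after time $\sigma$, we may assume that $\sigma=\infty$. Put $f=x+g$. We may assume that $x_0=\inf_nf(n)$ is finite, since otherwise all terms vanish. Note that $x_0\ge x$.

Fix $\theta$ and $a$ such that
$$\frac1p<\theta<a<\frac{1-\beta}{2-\beta},$$
and put $\gamma=(1-2a)/(1-a)$. Then $a<1/2$ and $\gamma>\beta$. Let
$$N=\lfloor x^{1-\beta}\rfloor,\qquad b_n=(n+N)^\theta,$$
so that $\sum_nb_n^{-p}\to0$ as $x\to\infty$. Let $\eta_1,\eta_2,\dots$ be independent, with $\eta_n$ distributed as $\xi$ conditioned on $|\xi|\le b_n$. Put $T_n=\eta_1+\dots+\eta_n$.

Throughout, $x$ is large. The positive constants $c,C$ may change from line to line, and depend only on $F$ and on fixed parameters. Each $o(1)$ is uniform in all variables other than $x$.

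For a process $Z$ and any boundary $h:\mathbb N\to(-\infty,\infty]$, write
$$\pi(Z,h)=\mathbf P(Z_n>h(n)\text{ for some }n).$$
Define also
$$D_n(Z)=\inf_{k\ge n}(f(k)-Z_k),\qquad \Pi(Z)=\pi(Z,f)+\sum_{n\ge1}\mathbf E\bar F(b_n\vee D_n(Z)).$$
We shall prove that $\pi(S,f)\sim\Pi(T)\sim\Pi(X)$, and then change the cutoffs $b_n$.

We begin with four lemmas. We take $R$ to be constant near 0, so that $c\le\bar F(t)e^{R(t)}\le C$ for all $t\ge0$.

**LEMMA 1.** (i) *The function $R$ is subadditive. For $t\ge1$ and $y>0$ we have $R(t)\le Ct^\beta$ and $R(t+y)-R(t)\le Cyt^{\beta-1}$. For $0<y\le t$,*
$$yR(t)/t\le(y/t)^{1-\beta}R(y),\qquad R(t+y)\le R(t)+\beta R(y). \tag{6}$$

(ii) *We have $\mathbf Ee^{\beta R(\xi^+)}<\infty$ and $\sum_n\mathbf E[e^{\beta R(\xi)};\xi>b_n]\to0$.*

PROOF. Subadditivity holds because $R(t)/t$ is nonincreasing. The bound $R(t)\le Ct^\beta$ and the first inequality in (6) are immediate from (A). The rest of (i) follows from
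$$R(t+y)\le(1+y/t)^\beta R(t)\le R(t)+\beta yR(t)/t .$$
For (ii), integration by parts and (B) give, for $b\ge1$,
$$\mathbf E[e^{\beta R(\xi)};\xi>b]\le Ce^{-(1-\beta)R(b)}\le Cb^{-p}.\qquad\square$$

The next lemma uses the following theorem of Sakhanenko [17]; see also [19]. Let $\zeta_1,\dots,\zeta_n$ be independent and centred, with $\lambda\mathbf E|\zeta_i|^3e^{\lambda|\zeta_i|}\le\mathbf E\zeta_i^2$ for each $i$. Then they can be coupled with independent centred Gaussian variables $\zeta_i'$ of the same variances so that, for an absolute constant $c$,
$$\mathbf E\exp\Big(c\lambda\max_{k\le n}\Big|\sum_{i\le k}(\zeta_i-\zeta_i')\Big|\Big)\le1+\lambda\Big(\sum_{i\le n}\mathbf E\zeta_i^2\Big)^{1/2}.$$

**LEMMA 2.** *Let $0\le l<n$.*

(i) *For complex $z$ with $|z|\le1/b_n$,*
$$\log\mathbf Ee^{z(T_n-T_l)}=(n-l)K(z)+o(1).$$

(ii) *The increments of $T$ and $W$ after time $l$ can be coupled so that, for all $s>0$,*
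$$\mathbf P\Big(\max_{l\le k\le n}|(T_k-T_l)-(W_k-W_l)|>sb_n\Big)\le Cne^{-cs}.$$

PROOF. Since $m<p\le m+1$,
$$|\mathbf E\eta_i^j-\mathbf E\xi^j|\le Cb_i^{j-p}\quad(1\le j\le m),\qquad\mathbf E|\eta_i|^{m+1}\le Cb_i^{m+1-p}.$$
Taylor's formula therefore gives $\log\mathbf Ee^{z\eta_i}=K(z)+O(b_i^{-p})$ for $|z|\le1/b_i$. Summing over $i$ proves (i).

For (ii), apply Sakhanenko's theorem to $\eta_i-\mathbf E\eta_i$, $l<i\le n$, with $\lambda=1/(4b_n)$. Write the Gaussian variables as $v_i(W_i-W_{i-1})$, where $v_i^2=\operatorname{Var}\eta_i$. The moment bounds above give
$$\sum_{i\le n}|\mathbf E\eta_i|\le Cb_n,\qquad\sum_{i\le n}(1-v_i)^2\le C\sum_{i\le n}b_i^{2-p}\le Cb_n^2 .$$
The claim follows from Markov's inequality and the maximal inequality for Gaussian sums. $\square$

Define the normal scores
$$U_n=\sqrt n\,\psi^{-1}(T_n/n),\qquad V_n=W_n/\sqrt n .$$
For $n\ge N$ and $1\le v\le4n^{1/2-a}$, let $\lambda=\lambda(n,v)$ be the small positive solution of $n(\lambda K'(\lambda)-K(\lambda))=v^2/2$. Then $\lambda\sim v/\sqrt n$ and $\lambda b_n=O(n^{\theta-a})=o(1)$. With $Q_n(\lambda)=e^{\lambda T_n-nK(\lambda)}$, the definition (2) shows that
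$$\{U_n>v\}=\{T_n>nK'(\lambda)\}=\{Q_n(\lambda)>e^{v^2/2}\}. \tag{7}$$

**LEMMA 3.** *Let $N\le n<k$ and $1\le v\le4n^{1/2-a}$. Then*

(i) $\mathbf P(U_n>v)=(1+o(1))\bar\Phi(v)$;

(ii) $\mathbf P(U_n>v,\,U_k>v)\le C\exp\{-v^2/2-cv^2(1-n/k)\}$.

*The same statements hold for $V$.*

PROOF. (i) Tilt the measure by $Q_n(\lambda)/\mathbf EQ_n(\lambda)$, and write $\tilde{\mathbf E}$ for the new expectation. By Lemma 2(i) and Cauchy's estimates, $T_n$ now has mean $nK'(\lambda)+o(b_n)$ and variance $s^2\sim n$. Its summands remain independent and bounded by $b_n$. By the Berry–Esseen theorem, the distribution function of $Y=T_n-nK'(\lambda)$ is within $O(b_n/\sqrt n)$ of that of $N(0,s^2)$. Hence
$$\mathbf P(U_n>v)\sim e^{-v^2/2}\,\tilde{\mathbf E}[e^{-\lambda Y};Y>0]=e^{-v^2/2}\big(e^{\lambda^2s^2/2}\bar\Phi(\lambda s)+O(b_n/\sqrt n)\big).$$
Since $\lambda s\sim v$, the first term in the bracket is asymptotic to $e^{v^2/2}\bar\Phi(v)\ge c/v$. The second term is negligible because $vb_n/\sqrt n\to0$.

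(ii) Let $\lambda=\lambda(n,v)$ and $\mu=\lambda(k,v)$. By (7), the probability is at most $e^{-v^2/2}\mathbf E\sqrt{Q_n(\lambda)Q_k(\mu)}$. By Lemma 2(i), the logarithm of this expectation is
$$n\Big[K\Big(\frac{\lambda+\mu}2\Big)-\frac{K(\lambda)+K(\mu)}2\Big]+(k-n)\Big[K\Big(\frac\mu2\Big)-\frac{K(\mu)}2\Big]+o(1).$$
The first bracket is nonpositive, because $K$ is convex near 0. The second is at most $-c\mu^2$, and $\mu^2\sim v^2/k$.

For $V$, use the same argument with $K(z)=z^2/2$. $\square$

The following shift inequality is standard; see [9]. We regard $W$ as the sequence $(W_n)_{n\ge1}$. For a real sequence $h$ with $h_0=0$, put $\|h\|^2=\sum_n(h_n-h_{n-1})^2$.

**LEMMA 4.** *Let $A$ be a Borel set of sequences and let $\|h\|<\infty$. If $\mathbf P(W\in A)\le\bar\Phi(v)$, then $\mathbf P(W+h\in A)\le\bar\Phi(v-\|h\|)$. Consequently, for every $A$ and every $v\ge1$,*
$$\mathbf P(W+h\in A)\le e^{2v\|h\|}\max\{\mathbf P(W\in A),\bar\Phi(v)\}. \tag{8}$$

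PROOF. The likelihood ratio of $W+h$ with respect to $W$ is $\exp(\|h\|G-\|h\|^2/2)$, where $G$ is standard normal. The first claim follows by the Neyman–Pearson lemma. The second follows because the normal hazard rate is at most $2v$ on $(-\infty,v]$. $\square$

We now prove the Cramér theorem for arbitrary boundaries. The boundary here is allowed to be negative.

**PROPOSITION 1.** *We have $\pi(T,h)\sim\pi(X,h)$, uniformly over all $h:\mathbb N\to(-\infty,\infty]$ such that*
$$h(k)<\infty\quad\text{implies}\quad k\ge N\ \text{ and }\ h(k)\le k^{1-a}.$$

PROOF. Let $I=\{k:h(k)<\infty\}$, which we may assume to be nonempty. For $k\in I$, put $u_k=\sqrt k\,\psi^{-1}(h(k)/k)$, so that $u_k\le2k^{1/2-a}$. For a set of times $J$, let
$$A_J=\bigcup_{k\in I\cap J}\{U_k>u_k\},\qquad B_J=\bigcup_{k\in I\cap J}\{V_k>u_k\}.$$
We must compare $A=A_{\mathbb N}$ with $B=B_{\mathbb N}$. Put $u=1\vee\inf_{k\in I}u_k$. Since $\mathbf P(B)\ge\bar\Phi(u)$, errors of size $o(\bar\Phi(u))$ are negligible.

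Fix $\nu>0$ with $\theta+4\nu<1/2$. If $u_k<-k^\nu$ for some $k\in I$, then both probabilities are $1-o(1)$ by Chebyshev's inequality. Next, by Lemma 3(i), the times with $u_k>(u^2+8\log(ku))^{1/2}$ contribute to either probability at most
$$Ce^{-u^2/2}\sum_{k\ge N}(ku)^{-4}=o(\bar\Phi(u)).$$
Deleting these times from $I$ does not change $u$. We may therefore assume that
$$-k^\nu\le u_k\le(u^2+8\log(ku))^{1/2},\qquad k\in I. \tag{9}$$

*Step 1: late times.* Put $L=\lceil N\vee u^{1/\nu}\rceil$. Let $J\subset[L,\infty)$ and $|d_k|\le2k^\theta$. We claim that both
$$\mathbf P\Big(\bigcup_{k\in I\cap J}\{T_k>h(k)-d_k\}\Big)\quad\text{and}\quad\mathbf P\Big(\bigcup_{k\in I\cap J}\{W_k>\sqrt k\,u_k-d_k\}\Big) \tag{10}$$
are equal to $(1+o(1))\mathbf P(B_J)+o(\bar\Phi(u))$.

By (9), for $k\in I\cap J$ we have $|u_k|\le2k^\nu$, and so $h(k)=\sqrt k\,u_k+O(k^{2\nu})$. Apply Lemma 2(ii) independently on the blocks $(0,L],(L,2L],(2L,4L],\dots$, taking $s=n^{3\nu}$ on the block which ends at $n$. This gives
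$$|T_k-W_k|\le Ck^{\theta+3\nu}\qquad\text{for all }k\ge L,$$
outside an event of probability $Ce^{-cL^{3\nu}}=o(\bar\Phi(u))$.

Let $r_k=C_1k^{\theta+3\nu}$ for $k\ge L$, with $C_1$ a large constant, and let $r$ be linear on $[0,L]$ with $r_0=0$. Outside the exceptional event, both events in (10) lie between the two events obtained from $B_J$ on replacing $W$ by $W-r$ and by $W+r$.

Now $\|r\|\le CL^{\theta+3\nu-1/2}$. With $v=2L^\nu$ we have $v\|r\|\to0$ and $\bar\Phi(v)=o(\bar\Phi(u))$. Two applications of (8) prove the claim.

If $u\le N^\nu$, then $L=N$ and the proposition follows. From now on assume that $u>N^\nu$, so that $u\to\infty$. Put $L'=L^{\lceil2/\theta\rceil}$, and note that $L'\le u^C$. For $k\in I$ with $k<L'$, (9) gives
$$u\le u_k\le u+O(u^{-1}\log u),\qquad u\le2k^{1/2-a}. \tag{11}$$

*Step 2: short windows.* Fix $\delta\in(0,a-\theta)$ and put $\ell=u^{\delta-2}$. Divide $[1,L')$ into the cells
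$$J_j=[(1+\ell)^j,(1+\ell)^{j+1})\cap[1,L').$$
We show that
$$\mathbf P(A_J)=(1+o(1))\mathbf P(B_J) \tag{12}$$
whenever $J$ is one cell or the union of two adjacent cells.

We may assume that $I\cap J$ is nonempty. Let $l$ and $n$ be its first and last points, and put $\lambda=u/\sqrt l$. Then
$$\lambda=O(l^{-a}),\qquad n-l\le3\ell l=3u^\delta/\lambda^2 .$$
Couple the increments $T_k'=T_k-T_l$ and $W_k'=W_k-W_l$, $l\le k\le n$, by Lemma 2(ii), independently of $(T_l,W_l)$. Let
$$\mathcal E=\Big\{\max_k|T_k'-W_k'|>u^{2\delta}b_n\Big\}\cup\Big\{\max_k|W_k'|>u^{2\delta}/\lambda\Big\}.$$
Since $n\le u^C$, we have $\mathbf P(\mathcal E)\le Ce^{-cu^{2\delta}}$.

For $k\in I\cap J$, put $\mu=\lambda(k,u)=O(\lambda)$. By (7), Lemma 2(i) and the Cauchy–Schwarz inequality,
$$\begin{aligned}\mathbf P(U_k>u,\ \mathcal E)&\le e^{-u^2/2}\,\mathbf EQ_l(\mu)\ \mathbf E\big[e^{\mu T_k'-(k-l)K(\mu)};\mathcal E\big]\\&\le Ce^{-u^2/2+Cu^\delta}\,\mathbf P(\mathcal E)^{1/2}.\end{aligned}$$
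The same bound holds for $V_k$. On the other hand, (11) gives $\mathbf P(B_J)\ge\bar\Phi(u_l)\ge u^{-C}e^{-u^2/2}$. Summing over $k$, we obtain
$$\mathbf P(A_J\cap\mathcal E)+\mathbf P(B_J\cap\mathcal E)=o(\mathbf P(B_J)). \tag{13}$$

Now condition on the increments, outside $\mathcal E$. Put $\Psi(t,w)=t\psi(w/t)$, so that $h(k)=\Psi(k,\sqrt k\,u_k)$. For $l\le t\le n$ and $w=O(\lambda l)$,
$$\partial_w\Psi=1+O(\lambda),\qquad\partial_t\Psi=O(\lambda^2).$$
Both $\sqrt k\,u_k$ and $W'_k$ are $O(\lambda l)$. Hence, for $k\in I\cap J$,
$$h(k)-T_k'=\Psi(l,\sqrt k\,u_k-W_k')+O\big(\lambda^2(n-l)+\lambda|W_k'|+|T_k'-W_k'|\big).$$
The error is $O(u^{2\delta}b_n)$. This is $o(1/\lambda)$, since $\lambda u^{2\delta}b_n=O(l^{\theta+\delta-a})$.

Put
$$\omega=l^{-1/2}\min_{k\in I\cap J}(\sqrt k\,u_k-W_k')=(1+o(1))u .$$
The event $B_J$ is $\{V_l>\omega\}$. The event $A_J$ is $\{T_l>\min_k(h(k)-T_k')\}$. Since $\partial_w\Psi\ge1/2$ and $\lambda\sqrt l=u$, the latter has the form $\{U_l>\omega+o(1/u)\}$. By Lemma 3(i), both conditional probabilities are $(1+o(1))\bar\Phi(\omega)$. Together with (13), this proves (12).

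*Step 3: summing the windows.* If $k<k'$ lie in cells which are neither equal nor adjacent, then $1-k/k'\ge\ell/2$. Lemma 3(ii) and (11) give
$$\sum_{j\ge i+2}\mathbf P(A_{J_i}\cap A_{J_j})\le C(L')^2e^{-u^2/2-cu^\delta}=o(\bar\Phi(u)),$$
and the same bound holds for $B$. Decompose according to the first cell in which a crossing occurs. With $J_{-1}=\varnothing$, this gives
$$\mathbf P(A_{[1,L')})=\sum_{j\ge0}\big[\mathbf P(A_{J_{j-1}\cup J_j})-\mathbf P(A_{J_{j-1}})\big]+o(\bar\Phi(u)),$$
and likewise for $B$. Bonferroni's inequality, applied separately to the even and the odd cells, gives
$$\sum_j\mathbf P(B_{J_j})\le2\mathbf P(B)+o(\bar\Phi(u)).$$
It now follows from (12) that
$$\mathbf P(A_{[1,L')})=\mathbf P(B_{[1,L')})+o(\mathbf P(B)). \tag{14}$$

*Step 4: joining the two ranges.* By inclusion and exclusion,
$$\big|\mathbf P(A)-\mathbf P(A_{[1,L')})-\mathbf P(A_{[L,\infty)})+\mathbf P(A_{[L,L')})\big|\le\mathbf P(A_{[1,L)}\cap A_{[L',\infty)}),$$
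and likewise for $B$. In view of Step 1 and (14), it remains to show that the right side is $o(\mathbf P(B))$ in both cases.

First, $\mathbf P(A_{[1,L)})\le CLe^{-u^2/2}=o(1)$. Since $|T_L|\le L^2$, the event $A_{[L',\infty)}$ implies that
$$T_k-T_L>h(k)-L^2\qquad\text{for some }k\ge L'.$$
This last event is independent of $A_{[1,L)}$. It implies in turn that $T_k>h(k)-2L^2$ for some $k\ge L'$. As $2L^2\le2k^\theta$, Step 1 shows that its probability is $O(\mathbf P(B))$. This gives the required bound for $A$.

For $B$, discard the event $\{W_L>L^2\}$, which has probability $o(\bar\Phi(u))$. We may then argue in the same way, using the independence of $\{W_L\ge0\}$ from the later increments to obtain
$$\mathbf P\Big(\bigcup_{k\in I,\,k\ge L'}\{W_k-W_L>\sqrt k\,u_k-L^2\}\Big)\le2\,\mathbf P\Big(\bigcup_{k\in I,\,k\ge L'}\{W_k>\sqrt k\,u_k-L^2\}\Big).\qquad\square$$

We next show that at most one large step is needed, whatever the boundary.

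**PROPOSITION 2.** *We have $\pi(S,f)\sim\Pi(T)$, uniformly in $g$.*

PROOF. Let $S'$ have independent steps, the $n$th being distributed as $\xi$ conditioned on $\xi\ge-b_n$. These steps are stochastically larger than $\xi$. Hence
$$\mathbf P(\xi_n\ge-b_n\text{ for all }n)\,\pi(S',f)\le\pi(S,f)\le\pi(S',f).$$
The first factor tends to 1, so it suffices to consider $S'$.

Represent its steps as $(1-\chi_n)\eta_n+\chi_nY_n$, with all variables independent. Here $Y_n$ is distributed as $\xi$ conditioned on $\xi>b_n$, and $\chi_n$ is a Bernoulli variable with
$$\mathbf P(\chi_n=1)=\bar F(b_n)/\mathbf P(\xi\ge-b_n)\sim\bar F(b_n).$$
For a finite nonempty set $J\subset\mathbb N$, put
$$\Delta_J=\inf_{k\ge\max J}\Big(f(k)-T_k+\sum_{j\in J}\eta_j\Big),\qquad G_J=\Big\{\chi_j=1\text{ for all }j\in J,\ \sum_{j\in J}Y_j>\Delta_J\Big\}.$$
The variable $\Delta_J$ is independent of $(\eta_j)_{j\in J}$ and of all the $Y_j$ and $\chi_j$.

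If $S'$ crosses $f$ at time $k$, consider $J=\{j\le k:\chi_j=1\}$. Either $J$ is empty and $T$ crosses $f$, or $G_J$ occurs. This gives an upper bound for $\pi(S',f)$. For a lower bound, consider the disjoint events on which no $\chi_j$, or exactly one, equals 1. Since $\sum_j\mathbf P(\chi_j=1)\to0$, we obtain
$$(1-o(1))\Big[\pi(T,f)+\sum_n\mathbf P(G_{\{n\}})\Big]\le\pi(S',f)\le\pi(T,f)+\sum_J\mathbf P(G_J). \tag{15}$$

Consider first $J=\{n\}$. We have
$$\mathbf P(G_{\{n\}})\sim\mathbf E\bar F(b_n\vee\Delta_{\{n\}}),\qquad D_n(T)=\Delta_{\{n\}}-\eta_n .$$
For real $d$, put $t=b_n\vee d$ and $t'=b_n\vee(d-\eta_n)$. Then $|t-t'|\le|\eta_n|\le t\wedge t'$. By Lemma 1(i), the ratio $\bar F(t')/\bar F(t)$ tends to 1 in probability, uniformly in $n$ and $d$, and is at most $Ce^{\beta R(\eta_n^+)}$. By Lemma 1(ii) these bounds are uniformly integrable. Infinite values of $d$ cause no difficulty, and so
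$$\mathbf P(G_{\{n\}})\sim\mathbf E\bar F(b_n\vee D_n(T)). \tag{16}$$

Now let $|J|\ge2$ and $n\in J$. Consider the part of $G_J$ on which $Y_n$ is the largest of the $Y_j$, $j\in J$. Given $\Delta_J$ and the values $Y_j=y_j$ for $j\in J\setminus\{n\}$, this requires that
$$Y_n\ge t:=\max\Big\{b_n,\ \max_{j\ne n}y_j,\ \Delta_J-\sum_{j\ne n}y_j\Big\}.$$
We have $b_n\vee\Delta_J\le t+\sum_{j\ne n}y_j$, and each $y_j$ is at most $t$. Repeated use of (6) therefore gives
$$\mathbf P(\chi_n=1,\,Y_n\ge t)\le Ce^{-R(t)}\le C\bar F(b_n\vee\Delta_J)\prod_{j\ne n}e^{\beta R(y_j)} .$$

The event $\{\eta_j\ge0\text{ for all }j\in J\}$ is independent of $\Delta_J$ and has probability at least $c^{|J|}$. On this event $D_n(T)\le\Delta_J$. Thus
$$\mathbf E\bar F(b_n\vee\Delta_J)\le c^{-|J|}\,\mathbf E\bar F(b_n\vee D_n(T)).$$
Integrating over the $y_j$, we obtain
$$\mathbf P(G_J)\le C^{|J|}\sum_{n\in J}\mathbf E\bar F(b_n\vee D_n(T))\prod_{j\in J\setminus\{n\}}\mathbf E[e^{\beta R(\xi)};\xi>b_j].$$
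By Lemma 1(ii), the sum of these bounds over all $J$ with $|J|\ge2$ is $o(\Pi(T))$. The result follows from (15) and (16). $\square$

Let $f_{n,y}(k)=f(k)-y$ for $k\ge n$, and $f_{n,y}(k)=\infty$ for $k<n$. By Fubini's theorem,
$$\Pi(Z)=\pi(Z,f)+\sum_{n\ge1}\int_{(b_n,\infty)}\pi(Z,f_{n,y})\,F(dy). \tag{17}$$
Choose $k$ with $f(k)\le x_0+1$. Since $\mathbf P(X_k\ge0)=1/2$, the term $n=1$ gives
$$\Pi(X)\ge\tfrac12\bar F(x_0+1)\ge c\bar F(x_0). \tag{18}$$

**PROPOSITION 3.** *We have $\Pi(T)\sim\Pi(X)$, uniformly in $g$.*

PROOF. Let $Z$ be either $T$ or $X$, and put $w_k=(k\vee N)^{1-a}$. Then
$$\mathbf P(|Z_k|>t)\le Ce^{-ct^\gamma},\qquad t\ge w_k. \tag{19}$$
For $X$ this holds because $|X_k|\le2|W_k|$ and $t^2/k\ge t^\gamma$. For $T$, use the exponential Chebyshev inequality and Lemma 2(i) with $z=\pm t^{\gamma-1}/2$. This choice satisfies $|z|\le1/b_k$ and $kK(z)\le kz^2\le t^\gamma/4$.

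Since $R(t)\le Ct^\beta$ and $\beta<\gamma$, it follows from (19) that
$$\sum_{k\ge1}k\,\mathbf E[e^{R(Z_k)};Z_k>w_k]\to0. \tag{20}$$

Call a time $k$ *remote* for a boundary $h$ if $h(k)>w_k$. Let $\xi$ be independent of $Z$. Crossings at remote times contribute to (17) at most
$$\sum_k\mathbf P(Z_k>w_k\vee x_0)+\sum_kk\,\mathbf P(Z_k>w_k,\ Z_k+\xi>x_0).$$
For $z>0$, the monotonicity and subadditivity of $R$ show that both $\mathbf 1\{z>x_0\}$ and $\bar F(x_0-z)$ are at most $C\bar F(x_0)e^{R(z)}$. By (20), the contribution is therefore $o(\bar F(x_0))$.

We next treat the times $k<N$. All of them are remote for $f$. Put $\mu_n=\min_{n\le k<N}f(k)$, with $\mu_n=\infty$ for $n\ge N$. If $y<\mu_n-w_N$, then all times $k<N$ are also remote for $f_{n,y}$. If $y>\mu_n+w_N$, then $\pi(Z,f_{n,y})=1-o(1)$ by (19).

When $\mu_n$ is finite, we have $b_n<\mu_n-w_N$. Also, since $\mu_n\ge x$ and $w_N=o(x^{1-\beta})$, Lemma 1(i) gives $\bar F(\mu_n\pm2w_N)\sim\bar F(\mu_n)$. The values $y\ge\mu_n-w_N$ thus contribute $(1+o(1))\bar F(\mu_n)$ to the $n$th integral in (17).

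Let $h^\circ$ be the boundary obtained from $h$ by making it infinite at all remote times and all times $k<N$. We have shown that
$$\Pi(Z)=\pi(Z,f^\circ)+\sum_n\Big[(1+o(1))\bar F(\mu_n)+\int_{(b_n,\,\mu_n-w_N)}\pi(Z,f^\circ_{n,y})\,F(dy)\Big]+o(\bar F(x_0)).$$
Proposition 1 applies uniformly to $f^\circ$ and to every $f^\circ_{n,y}$. The result follows from (18). $\square$

It remains to change the cutoffs. Put $f_*(n)=\inf_{k\ge n}f(k)$.

**LEMMA 5.** *There is $\varepsilon\in(0,1/2]$ such that, uniformly over all $g$ and all $c_n$ with $b_n\le c_n\le2\sqrt n\vee\varepsilon f_*(n)$,*
$$\Pi(X)\sim\pi(X,f)+\sum_{n\ge1}\mathbf E\bar F(c_n\vee D_n(X)).$$

PROOF. Choose $\varepsilon\le1/2$ with $32\varepsilon^{1-\beta}\le\beta$. By (17), (18) and Lemma 1(ii), it suffices to prove that
$$\pi(X,f_{n,y})\le Ce^{\beta R(y)}\big(\pi(X,f)+\bar F(x_0)\big),\qquad b_n<y\le2\sqrt n\vee\varepsilon f_*(n). \tag{21}$$
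We may assume that $z=f_*(n)$ is finite. Put $v=\sqrt{2R(z)}$, so that $\bar\Phi(v)\le e^{-R(z)}\le C\bar F(x_0)$.

Since $\psi'\ge1/2$, raising $W_k$ by $2y$ raises $X_k$ by at least $y$. For an integer $L\ge1$, apply (8) with the shift $h_k=2y\min(k/L,1)$. This gives
$$\mathbf P(X_k>f(k)-y\text{ for some }k\ge L)\le Ce^{4vy/\sqrt L}\big(\pi(X,f)+\bar F(x_0)\big). \tag{22}$$

Suppose that $y\le\varepsilon z$, and take $L=\lceil z^2/(32R(z))\rceil$. By (6),
$$4vy/\sqrt L\le32yR(z)/z\le\beta R(y).$$
A crossing of $f_{n,y}$ at a time $k<L$ requires $X_k>z/2$, and hence $W_k>z/4$. The probability that this happens for some $k<L$ is at most $e^{-R(z)}$. So (21) follows from (22).

Suppose instead that $\varepsilon z<y\le2\sqrt n$, and take $L=n$. Since $R(z)\le\varepsilon^{-\beta}R(y)$,
$$4vy/\sqrt L\le8\sqrt{2R(z)}\le\beta R(y)+C .$$
Again (21) follows. $\square$

PROOF OF THEOREM 1. For large $x$, we have $b_n\le\sqrt{n+x}\le2\sqrt n\vee\varepsilon x$ for all $n$. Combine Propositions 2 and 3 with Lemma 5. $\square$

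PROOF OF THEOREM 2. By the Appendix, (A) holds for every $\beta\in(0,1)$. Choose $p\in(2,q\wedge3)$, and then $\beta$ so small that (B) holds. Then $X=W$.

Apply Propositions 2 and 3, and Lemma 5 with $c_n=\sqrt n\vee\varepsilon f_*(n)$. It remains to compare
$$\Sigma=\sum_n\mathbf E\bar F(c_n\vee D_n(W))\qquad\text{with}\qquad\Sigma_0=\sum_n\bar F(\sqrt n\vee f_*(n)).$$
Intermediate regular variation implies that $\bar F(\varepsilon t)\le C\bar F(t)$. Hence $\Sigma\le C\Sigma_0$. Also $\Sigma_0\le\sum_n\bar F(\sqrt n\vee x)\to0$.

To prove uniformity, it suffices to consider sequences of pairs $(x,g)$ along which $x\to\infty$ and $\pi(W,f)$ converges. If the limit is positive, both sums are negligible.

Suppose that the limit is zero. Then $u=\inf_kf(k)/\sqrt k\to\infty$. Consider any $n$ for which $z=f_*(n)$ is finite. Since $z\ge u\sqrt n$, we have $c_n=\varepsilon z$ and $\sqrt n\vee f_*(n)=z$. We claim that
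$$D_n(W)/z\to1\qquad\text{in probability, uniformly in }n. \tag{23}$$

For the upper bound, choose $k\ge n$ with $f(k)\le z+1$. Then $D_n(W)\le z+1-W_k$, and $\sqrt k\le(z+1)/u=o(z)$.

For the lower bound, fix $\rho\in(0,1)$. The inequality $D_n(W)<(1-\rho)z$ requires $W_k>f(k)-(1-\rho)z$ for some $k\ge n$. There are three cases.

- If $k\le z^2/u$, then $W_k>\rho z$. This happens for some such $k$ with probability at most $e^{-\rho^2u/2}$.
- If $z^2/u<k\le z^2$, then $W_k>\rho f(k)\ge\rho z\sqrt u$. The same probability bound applies.
- If $k>z^2$, then $W+h$ crosses $f$, where $h_k=z\min(k/\lceil z^2\rceil,1)$. Since $\|h\|\le1$ and $\pi(W,f)\to0$, Lemma 4 shows that this has probability $o(1)$.

This proves (23). The ratio $\bar F(\varepsilon z\vee D_n(W))/\bar F(z)$ is bounded. By (23) and intermediate regular variation, it tends to 1 in probability, uniformly in $n$. Hence $\Sigma\sim\Sigma_0$. $\square$

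## 3. Comments, examples and counterexamples

We first evaluate both terms of (5) for a standard boundary of sequential analysis. It grows sublinearly over an infinite horizon, so that the result (1) does not apply.

**EXAMPLE 1.** Let $\bar F$ be regularly varying with index $-\alpha<-2$, and let $\mathbf E|\xi|^q<\infty$ for some $q>2$. Consider the normal mixture boundary of [15],
$$f(t)=\sqrt{(t+n_0)\big(r^2+\log(1+t/n_0)\big)} .$$
We show that, as $n_0\to\infty$ and $r\to\infty$ at arbitrary relative rates,
$$\mathbf P(S_n>f(n)\text{ for some }n)\sim\frac12e^{-r^2/2}+\frac{2n_0}{\alpha-2}\,\bar F(r\sqrt{n_0}). \tag{24}$$

Put $x=f(0)=r\sqrt{n_0}$. By Potter's bounds and dominated convergence, the sum in (5) is asymptotic to $n_0\bar F(x)\int_0^\infty(1+s)^{-\alpha/2}ds$. This is the second term of (24).

For the first term, mix the martingales $e^{\lambda W_t-\lambda^2t/2}$ over $\lambda\sim N(0,1/n_0)$. The mixture equals $e^{r^2/2}$ exactly when $|W_t|=f(t)$, so $|W|$ reaches $f$ with probability $e^{-r^2/2}$. The part of the mixture with $\lambda>0$ is at most $1/2$ when $W_t=-f(t)$, and at least $e^{r^2/2}/2$ when $W_t=f(t)$. After reaching $-f$, the process therefore reaches $f$ with probability at most $e^{-r^2/2}$. By symmetry, the one-sided probability in continuous time is asymptotic to $e^{-r^2/2}/2$.

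To pass to integer times, note that a crossing before time $x$ has probability at most $e^{-x/2}$. Outside an event of probability $O(e^{-c\sqrt x})$, the oscillation of $W$ on $[k,k+1]$ is less than $k^{1/4}$ for all $k\ge\lfloor x\rfloor$. Apply (8) with $v=x^{1/8}$ and the shift equal to $k^{1/4}$ for $k\ge\lfloor x\rfloor$ and linear before. Its norm is $O(x^{-1/4})$. The discrete and continuous probabilities thus agree up to a factor $1+o(1)$ and an error $o(\bar F(x))$. This proves (24).

In particular, if $\bar F(t)\sim ct^{-\alpha}$, then the Gaussian significance level $e^{-r^2/2}/2$ is asymptotically correct if and only if
$$r^2-2\alpha\log r-(\alpha-2)\log n_0\to-\infty .$$

**EXAMPLE 2.** Under the conditions of Theorem 2, let $g\equiv0$ and let $\sigma$ be independent of the walk, with $\mathbf P(\sigma>n)\sim n^{-\rho}$ for some $\rho>1$. Example 3 of [8] shows by a lower bound that (1) can fail here. The exact answer, which for regularly varying tails also follows from [14], is
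$$\mathbf P(M^0_\sigma>x)\sim\mathbf E|W_1|^{2\rho}\,x^{-2\rho}+\mathbf E\sigma\,\bar F(x).$$

Indeed, the second term of (5) is asymptotic to $\mathbf E\sigma\,\bar F(x)$ by dominated convergence. The first is $\mathbf P(\sigma\ge\tau)$, where $\tau=\min\{n:W_n>x\}$. The variable $x^2/\tau$ converges in law to $W_1^2$, and its moments converge because $\mathbf P(x^2/\tau\ge s)\le e^{-s/2}$.

The next example shows that the expectation over Brownian paths in the second term of (4) is needed.

**EXAMPLE 3.** Let $\xi$ be a centred and normalized lognormal variable with logarithmic variance 1. Then $X=W$, and we may take $R'(t)\sim t^{-1}\log t$. Fix $s\in(0,1)$ and a continuous function $G\ge0$ on $[0,1]$. Put
$$\sigma=n=\lfloor sx^2/\log^2x\rfloor,\qquad g(k)=\sqrt n\,G(k/n)\quad(k\le n).$$

The first term of (4) is at most $\exp(-\log^2x/(2s))=o(\bar F(x))$. In the second term, Lemma 5 allows the cutoff $\varepsilon x$. The ratio $\bar F(\varepsilon x\vee(x-y\sqrt n))/\bar F(x)$ converges locally uniformly in $y$ to $e^{y\sqrt s}$, and is bounded by $Ce^{Cy^+}$. Dominated convergence gives
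$$\mathbf P(M^g_n>x)\sim n\bar F(x)\int_0^1\mathbf E\exp\Big(\sqrt s\max_{t\le r\le1}\big(W_r-G(r)\big)\Big)\,dt .$$

Formula (5) would give the same expression with $W$ deleted, and this is strictly smaller by Jensen's inequality. So (5) fails for lognormal tails. The correct constant is a Brownian functional of the whole boundary, even though a crossing without a large step has negligible probability.

The transformation (3) is also needed. For Weibull tails of shape greater than $1/2$ and $\kappa_3\ne0$, the Cramér series already affects $\mathbf P(S_n>x)$; see [10, 16].

Finally, we explain why $\sigma$ is taken to be independent of the walk.

**EXAMPLE 4.** Let $g\equiv0$ and $n=\lfloor x^2\rfloor$. Define the stopping time $\sigma$ to be $n$ if $\max_{k\le n}S_k>x$, and $\infty$ otherwise. Since the walk oscillates, $\mathbf P(M^0_\sigma>x)=1$.

Let $\sigma'$ have the same law as $\sigma$ and be independent of the walk. By Donsker's theorem,
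$$\mathbf P(M^0_{\sigma'}>x)\to1-p_0+p_0^2<1,\qquad p_0=2\bar\Phi(1).$$
Thus, for slowly growing boundaries, the law of a stopping time does not determine the asymptotics of the crossing probability.

## Appendix

It is enough that the monotonicity conditions in (A) hold for large $t$, since $R$ may be made constant on an initial interval. In particular, (A) holds if $\bar F\sim e^{-R}$, where $R$ is nondecreasing, continuous and piecewise smooth, and
$$\limsup_{t\to\infty}tR'(t)/R(t)<\beta .$$

*Intermediate regularly varying tails.* Put $t_1=3$ and $t_{j+1}=t_j(1+(\log t_j)^{-1/2})$, and let $R$ interpolate $-\log\bar F$ linearly between these points. Since $t_{j+1}/t_j\to1$, we have $R(t_{j+1})-R(t_j)\to0$. Hence $\bar F\sim e^{-R}$ and $tR'(t)=o(\sqrt{\log t})$. Finite variance gives $R(t)\ge\log t$ for large $t$. So (A) holds for every $\beta\in(0,1)$. If $\mathbf E|\xi|^q<\infty$ for some $q>2$, then (B) holds with any $p\in(2,q)$ and all sufficiently small $\beta$.

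*Lognormal tails.* Here $tR'(t)/R(t)\to0$, and the same conclusions hold.

*Weibull and semiexponential tails.* Suppose that $tR'(t)/R(t)\to b\in(0,1)$. Then (A) holds for every $\beta\in(b,1)$, and $\xi^+$ has moments of all orders. Condition (B) holds, for $\beta$ close to $b$, provided that $\mathbf E|\xi|^p<\infty$ for some $p>(2-b)/(1-b)$. When $b<1/2$ a finite third moment suffices, and we may take $X=W$.

## References

[1] Asmussen, S. (1998). Subexponential asymptotics for stochastic processes: extremal behavior, stationary distributions and first passage probabilities. *Ann. Appl. Probab.* **8** 354–374.

[2] Borovkov, A. A. (2000). Large deviation probabilities for random walks with semiexponential distributions. *Siberian Math. J.* **41** 1061–1093.

[3] Borovkov, A. A. and Borovkov, K. A. (2001). On probabilities of large deviations for random walks. I. Regularly varying distribution tails. *Teor. Veroyatnost. i Primenen.* **46** 209–232.

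[4] Borovkov, A. A. and Borovkov, K. A. (2008). *Asymptotic Analysis of Random Walks: Heavy-Tailed Distributions*. Cambridge Univ. Press.

[5] Chan, H. P. and Lai, T. L. (2006). Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. *Ann. Probab.* **34** 80–121.

[6] Denisov, D., Dieker, A. B. and Shneer, V. (2008). Large deviations for random walks under subexponentiality: the big-jump domain. *Ann. Probab.* **36** 1946–1991.

[7] Denisov, D. and Kugler, J. (2014). Heavy traffic and heavy tails for the maximum of a random walk. arXiv:1403.7325.

[8] Foss, S., Palmowski, Z. and Zachary, S. (2005). The probability of exceeding a high boundary on a random time interval for a heavy-tailed random walk. *Ann. Appl. Probab.* **15** 1936–1957.

[9] Kuelbs, J. and Li, W. V. (1998). Some shift inequalities for Gaussian measures. In *High Dimensional Probability* 233–243. Birkhäuser, Basel.

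[10] Nagaev, A. V. (1969). Integral limit theorems taking large deviations into account when Cramér's condition does not hold. I, II. *Theory Probab. Appl.* **14** 51–64, 193–208.

[11] Nagaev, S. V. (1979). Large deviations of sums of independent random variables. *Ann. Probab.* **7** 745–789.

[12] Olvera-Cravioto, M. and Glynn, P. W. (2011). Uniform approximations for the M/G/1 queue with subexponential processing times. *Queueing Syst.* **68** 1–50.

[13] Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* **145** 51–73.

[14] Pinelis, I. F. (1981). A problem on large deviations in a space of trajectories. *Theory Probab. Appl.* **26** 69–84.

[15] Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.* **41** 1410–1429.

[16] Rozovskii, L. V. (1993). Probabilities of large deviations on the whole axis. *Theory Probab. Appl.* **38** 53–79.

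[17] Sakhanenko, A. I. (1984). Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. *Trudy Inst. Mat. (Novosibirsk)* **3** 4–49.

[18] Veraverbeke, N. (1977). Asymptotic behaviour of Wiener–Hopf factors of a random walk. *Stochastic Process. Appl.* **5** 27–37.

[19] Zaitsev, A. Yu. (2002). Estimates for the strong approximation in multidimensional central limit theorem. In *Proceedings of the International Congress of Mathematicians* **III** 107–116. arXiv:math/0304373.
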